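\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mP}{\mathcal P}
\newcommand{\mW}{\mathcal W}
\newcommand{\mE}{\mathcal E}
\newcommand{\mR}{\mathcal R}
\newcommand{\hK}{\widehat K}
\newcommand{\sign}{\operatorname{sign}}
\allowdisplaybreaks

\title{Uniform-in-time and strong many-particle limit for two species with Newtonian interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the deterministic particle approximation of a one-dimensional system of two species with Newtonian self-repulsion and cross-attraction. Di Francesco, Esposito and Schmidtchen proved weak convergence on bounded time intervals for compactly supported densities. We show that, for arbitrary probability measures and arbitrary initial positions of $N$ particles per species, the Kolmogorov distance between the empirical measures and the solution never exceeds its initial value by more than $2/N$. The order $1/N$ is optimal. We then prove that the piecewise constant reconstruction converges strongly in $L^m$, uniformly over all times, for all $L^m$ data with $1\le m<\infty$, and that this fails for $m=\infty$. Finally, we characterise the choices of unequal masses for which convergence is uniform in time.
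\end{abstract}

\maketitle

\section{Introduction}

A transport equation with a nonlocal velocity can be approximated by finitely many particles moving in the field they generate. For Lipschitz forces this is classical \cite{Dob}, with an error bound that grows exponentially in time. Singular forces have been the subject of much recent work. Quantitative limits towards regular solutions, on bounded time intervals, are obtained in \cite{NS} for a large class of kernels. Flows of one species towards a prescribed target are treated in \cite{RSW} and, uniformly in time, in \cite{LG}. On the line one can also handle measure data. The one-species Newtonian equation is studied in \cite{BCDP}. Jourdain and Reygner \cite{JR} show that sticky particles approximate uniformly strictly hyperbolic diagonal systems with an $L^1$ error of order $(1+t)/N$, which is optimal in their setting.

\medskip
Less is known when two species move. Potentials that are convex up to a quadratic perturbation are covered by \cite{DF}, and particles with regularised singular potentials by \cite{GMPS}; see also \cite{FI} for existence with Riesz potentials. We consider the Newtonian system
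\begin{equation}\label{pde}
\begin{cases}
\partial_t\rho=-\partial_x\big(\rho\,\sign*(\rho-\eta)\big),\\
\partial_t\eta=-\partial_x\big(\eta\,\sign*(\eta-\rho)\big),
\end{cases}
\end{equation}
which was solved as a gradient flow in \cite{CDEFS}, and its particle counterpart
\begin{equation}\label{ode}
\begin{cases}
\dot x_i=\frac1N\sum_k\sign(x_i-x_k)-\frac1N\sum_k\sign(x_i-y_k),\\[2pt]
\dot y_j=\frac1N\sum_k\sign(y_j-y_k)-\frac1N\sum_k\sign(y_j-x_k).
\end{cases}
\end{equation}
Di Francesco, Esposito and Schmidtchen \cite{DES} gave a meaning to \eqref{ode} through collisions and proved the many-particle limit. Their Theorem 5.1 concerns compactly supported data in $L^m$, $1\le m\le\infty$, atomised at their quantiles. It states that, along a subsequence, the piecewise constant densities $(\tilde\rho^N,\tilde\eta^N)$ converge weakly in $L^m_{loc}([0,\infty)\times\R)$, and the empirical measures converge in Wasserstein distance locally uniformly in time. To our knowledge this is the strongest published result on the limit from \eqref{ode} to \eqref{pde}.

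\medskip
We improve it in three ways. Let $F,H$ and $F^N,H^N$ be the distribution functions of $\rho,\eta$ and of the two empirical measures.
\begin{itemize}
\item For \emph{any} two probability measures and \emph{any} initial positions,
\[
\sup_{t\ge0}\ \max\big\{\|F^N(t)-F(t)\|_\infty,\|H^N(t)-H(t)\|_\infty\big\}\le\delta_N+\frac2N,
\]
where $\delta_N$ is the value of the maximum at $t=0$. No moment or regularity is assumed, and the order $1/N$ is optimal.
\item For all $\rho_0,\eta_0\in L^m$ with $1\le m<\infty$, the whole sequence satisfies
\[
\sup_{t\ge0}\big(\|\tilde\rho^N(t)-\rho(t)\|_{L^m(\R)}+\|\tilde\eta^N(t)-\eta(t)\|_{L^m(\R)}\big)\to0 .
\]
This is false for $m=\infty$, even for smooth data.
\item For unequal masses, convergence is uniform in time for all data exactly when the points common to the two partitions of the mass become dense. For instance, it fails with $N$ and $N+1$ particles.
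\end{itemize}

The last item shows that the first one cannot follow from convexity alone, which only gives an error of order $t/N$. We use instead that the collision times solve a linear system, whose Green function is explicit and within two lattice steps of a continuum kernel. The continuum counterpart of this linearity is classical. The equations $F_t+2(F-H)F_x=0$, $H_t+2(H-F)H_x=0$ are, up to scaling, the continuum Toda equations in Riemann invariants, for which the hodograph method and the arcsine law are standard tools, see \cite{DM}. This system is not strictly hyperbolic where $F=H$, so \cite{JR} does not apply.

\medskip
The remaining sections have the following content.
\begin{itemize}
\item Section \ref{sec:prel} recalls the two gradient flows and proves the estimate that follows from convexity.
\item Section \ref{sec:disc} computes the particle trajectories (Proposition \ref{prop:formula}).
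\item Section \ref{sec:kernel} compares the discrete and the continuum kernel (Lemma \ref{lem:kernel}).
\item Section \ref{sec:limit} contains the three main results, Theorems \ref{thm:rate}, \ref{thm:strong} and \ref{thm:masses}.
\end{itemize}

\section{Preliminaries}\label{sec:prel}

For $\mu\in\mP(\R)$ let $F_\mu(x)=\mu((-\infty,x])$ and $X_\mu(a)=\inf\{x:F_\mu(x)\ge a\}$, $a\in(0,1)$. Thus $F_\mu(x)\ge a$ if and only if $x\ge X_\mu(a)$. If $\mu=f\,dx+\mu^s$ with $\mu^s$ singular, the Lebesgue differentiation theorem gives, for Borel $\Phi\ge0$,
\begin{equation}\label{cov}
\int_0^1\Phi(X_\mu')\,da=\int_{\{f>0\}}f\,\Phi(1/f)\,dx+\Phi(0)\,\mu^s(\R).
\end{equation}
A pair $\gamma=(\rho,\eta)$ has distribution functions $(F,H)$ and quantile functions $Z=(X,Y)$. The subscript $0$ refers to initial data and the superscript $N$ to empirical measures. We use the distances
\[
d_K(\gamma,\bar\gamma)=\max\{\|F-\bar F\|_\infty,\|H-\bar H\|_\infty\},\qquad \mW_2(\gamma,\bar\gamma)=\|Z-\bar Z\|_{L^2(0,1)^2}.
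\]
On the space $\mP_2(\R)^2$ of pairs with finite second moments, the energy of \eqref{pde} is
\begin{equation}\label{energy}
\mF(Z)=\int_\R(F-H)^2dx=\int_0^1(1-2a)(X+Y)\,da+\int_0^1\!\!\int_0^1|X(a)-Y(b)|\,da\,db .
\end{equation}
Setting $\mF=+\infty$ unless $X$ and $Y$ are non-decreasing, we obtain a convex, lower semi-continuous functional on $L^2(0,1)^2$. By \cite{Br}, the gradient flow of such a functional exists, is unique and is a contraction, and the energy tends to its infimum along it.

\begin{defn}[\cite{CDEFS,DES}]\label{def:flows}
The \emph{gradient flow solution} of \eqref{pde} is the gradient flow of $\mF$ in $L^2(0,1)^2$. Given two partitions of $(0,1)$ into finitely many intervals, the \emph{particle flow} is the gradient flow of $\mF$ restricted to pairs of step functions on these partitions. The lengths of the intervals are the masses of the particles, and the values are their positions.
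\end{defn}

The next estimate is a two-species version of the argument in \cite[Theorem 4.1]{BCDP}.

\begin{prop}\label{prop:convex}
Let $Z$ be a gradient flow solution and $Z^N$ a particle flow with largest mass $\mathfrak m$. Then $\|Z^N(t)-Z(t)\|\le\|Z^N(0)-Z(0)\|+\mathfrak m\,t$.
\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the pairs of step functions, and let $e=(I-\Pi)(2a-1,2a-1)$, so that $\|e\|\le\mathfrak m$. The projection preserves monotonicity, and Jensen's inequality gives $\mF(\Pi Z)\le\mF(Z)+\langle e,Z\rangle$. Adding the sub-differential inequalities
\[
\mF(\Pi Z)\ge\mF(Z^N)-\langle\dot Z^N,Z-Z^N\rangle,\qquad \mF(Z^N)\ge\mF(Z)-\langle\dot Z,Z^N-Z\rangle,
\]
we find $\frac12\frac{d}{dt}\|Z-Z^N\|^2\le\langle e,Z\rangle=\langle e,Z-Z^N\rangle$.
\end{proof}

We shall also need some facts on the numbers $u_k=4^{-k}\binom{2k}{k}$ and $c_k=(2k+1)u_k$. With $c_{-1}=0$,
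\begin{equation}\label{uc}
\sum_{l=0}^ku_l=c_k,\qquad c_{k-1}=2k\,u_k,\qquad\sum_{l=0}^ku_lu_{k-l}=1 .
\end{equation}
Let $G(x)=\Gamma(x+1)^2/\Gamma(x+\frac12)^2$. Then
\[
G(x)G(x+\tfrac12)=(x+\tfrac12)^2,\qquad \pi u_k^2=1/G(k),\qquad s_k:=\tfrac\pi4c_k^2=G(k+\tfrac12).
\]
Watson \cite{Wat} proved that $G(x)-x$ decreases on $[0,\infty)$ to the limit $\frac14$. In particular,
\begin{equation}\label{watson}
G(x)>x+\tfrac14,\qquad k+\tfrac34<s_k\le k+\tfrac\pi4\qquad(x\ge0,\ k\ge0).
\end{equation}

\section{Discrete gradient flow and collision times}\label{sec:disc}

Until Subsection \ref{sub:masses}, each species has $N$ particles of mass $1/N$. The last expression in \eqref{energy} defines a convex function on all of $\R^{2N}$. Its gradient flow is
\begin{equation}\label{incl}
\dot x_i=\frac2N\Big(i-\frac12-\sum_j\sigma_{ij}\Big),\qquad
\dot y_j=\frac2N\Big(j-\frac12-\sum_i(1-\sigma_{ij})\Big)\qquad\text{for a.e. }t,
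\end{equation}
where $\sigma_{ij}=1$ if $x_i>y_j$, $\sigma_{ij}=0$ if $x_i<y_j$, and $\sigma_{ij}\in[0,1]$ if $x_i=y_j$. The system is invariant under exchange of the species and under the \emph{reflection} $x_i\mapsto-x_{N+1-i}$, $y_i\mapsto-y_{N+1-i}$.

\subsection{Distances between neighbours}
For $1\le i<N$ set $g_i=N(x_{i+1}-x_i)$ and $h_i=N(y_{i+1}-y_i)$, and let
\[
\mE^N_\Phi=\frac1N\sum_{i=1}^{N-1}\big(\Phi(g_i)+\Phi(h_i)\big).
\]
The following lemma is a variant of the estimates in \cite[Section 5]{DES}.

\begin{lem}\label{lem:gaps}
Suppose that the smallest initial value $g_*$ of the $g_i,h_i$ is non-negative. Then $g_i,h_i\ge g_*$ and $\dot g_i,\dot h_i\le2$. Moreover, $\mE_\Phi^N$ is non-increasing in time whenever $\Phi$ is convex, non-increasing and Lipschitz on $[g_*,\infty)$.
\end{lem}

\begin{proof}
Put $\Delta_{ij}=\sigma_{i+1,j+1}-\sigma_{ij}$ for $i,j<N$. By \eqref{incl},
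\[
\tfrac12\dot g_i=(1-\sigma_{i+1,1}+\sigma_{iN})-\sum_{j<N}\Delta_{ij},\qquad
\tfrac12\dot h_j=(1+\sigma_{1,j+1}-\sigma_{Nj})+\sum_{i<N}\Delta_{ij}.
\]
The two brackets are non-negative. Since $(x_{i+1}-y_{j+1})-(x_i-y_j)=(g_i-h_j)/N$, we have $\Delta_{ij}(g_i-h_j)\ge0$. Hence, for convex non-increasing $\Phi\in C^1(\R)$,
\[
\frac N2\frac d{dt}\mE_\Phi^N\le-\sum_{i,j<N}\big(\Phi'(g_i)-\Phi'(h_j)\big)\Delta_{ij}\le0 .
\]
The choice $\Phi(g)=(g_*-g)_+^2$ gives the lower bound, and the general $\Phi$ follows by approximation. Finally, $\sigma_{i+1,j}\ge\sigma_{ij}$ when $g_i>0$, so that $\dot g_i\le2$, while $\dot g_i=0$ a.e.\ on $\{g_i=0\}$. The same argument applies to $h_i$.
\end{proof}

Thus \eqref{incl} preserves the ordering, and for ordered data it is the particle flow of Definition \ref{def:flows}. All configurations below are ordered.

\subsection{Collision times}
The rules for crossing and sticking in the next proof are those of \cite[Section 4]{DES}. We write $s\wedge t=\min\{s,t\}$.

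\begin{lem}\label{lem:times}
Assume $g_*>0$. For $j\le i$, the times $T_{ij}=\inf\{t\ge0:x_i(t)\ge y_j(t)\}$ are finite and satisfy
\begin{equation}\label{linear}
\big(2(i-j)+1\big)T_{ij}+\sum_{l<j}T_{il}+\sum_{k>i}T_{kj}=\frac N2\big(y_j(0)-x_i(0)\big)_+ .
\end{equation}
If $x_i(0)\le y_i(0)$, then
\begin{equation}\label{xi}
x_i(t)=x_i(0)+\frac2N\Big(\sum_{l<i}t\wedge T_{il}+\frac12\,t\wedge T_{ii}\Big).
\end{equation}
\end{lem}

\begin{proof}
Each species stays strictly ordered. When $x_i\le y_j$ we therefore have $\sum_l\sigma_{il}\le j-1+\sigma_{ij}$ and $\sum_k(1-\sigma_{kj})\ge i-\sigma_{ij}$, with equalities if $x_i=y_j$. It follows that
\[
\dot x_i-\dot y_j\ge\tfrac2N\big(2(i-j)+1-2\sigma_{ij}\big),\qquad\text{with equality if }x_i=y_j.
\]
For $i>j$ the right-hand side is at least $2/N$. So $T_{ij}<\infty$ and $\sigma_{ij}=\mathbf 1_{\{t>T_{ij}\}}$ a.e. For $i=j$, the same bound and its version with the species exchanged show that $|x_i-y_i|$ decreases at rate at least $2/N$ until it vanishes. It then stays zero, which forces $\sigma_{ii}=\frac12$.

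If $x_i(0)\le y_i(0)$, then $x_i\le y_i<y_l$ at all times for $l>i$, and integration of \eqref{incl} gives \eqref{xi}. In the same way, if $x_j(0)\le y_j(0)$,
\[
y_j(t)=y_j(0)-\frac2N\Big(\sum_{k>j}t\wedge T_{kj}+\frac12\,t\wedge T_{jj}\Big).
\]
By the ordering, $T_{ij}$ is non-increasing in $i$ and non-decreasing in $j$. If $x_i(0)\ge y_j(0)$, every term in \eqref{linear} vanishes. Otherwise both formulas apply, and \eqref{linear} is the identity $x_i(T_{ij})=y_j(T_{ij})$.
\end{proof}

To solve \eqref{linear} we introduce a kernel. Write $r\ge0$ as $r=d+\frac12-\theta$, with $d\ge0$ an integer and $\theta\in(0,1]$. For integers $l$ let
\[
\psi_r(l)=\frac\pi2\big(2(l-d)+\theta\big)u_{l-d}\,u_l\quad\text{if }l\ge d,\qquad\psi_r(l)=0\quad\text{if }l<d .
\]
For integers $p,q$ and $n=p+q$, let $\hK(r;p,q)=1$ if $q<0$, and otherwise
\begin{equation}\label{Khat}
\hK(r;p,q)=\sum_{k=0}^{p-1}w_k\,\psi_r(p-1-k),\qquad w_k=\frac2\pi\,\frac{u_k}{c_{n-1-k}} .
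\end{equation}
The sum is zero if $p\le0$. We set $\mR=\{0,\frac12,\frac32,\frac52,\dots\}$.

\begin{prop}\label{prop:formula}
We have $0\le\hK\le1$ and
\begin{equation}\label{sym}
\hK(0;p,q)+\hK(0;q+1,p-1)=1\qquad(p\ge1,\ q\ge0).
\end{equation}
For every ordered initial configuration and every $i$ with $x_i(0)\le y_i(0)$,
\begin{equation}\label{discHL}
\begin{gathered}
x_i(t)=\min_{r\ge0}\Big\{P_i(r)+\frac{2rt}N\Big\},\\
P_i(r)=x_i(0)+\int_{x_i(0)}^\infty\hK\big(r;\,i-NH_0^N(x),\,NF_0^N(x)-i\big)\,dx,
\end{gathered}
\end{equation}
and the minimum is attained in $\mR\cap[0,N]$.
\end{prop}

\begin{proof}
For $1\le j\le i\le n$ define
\[
\tau^n_{ij}=\sum_{k=0}^{j-1}\frac{u_k}{c_{n-1-k}}\,u_{i-1-k}\,u_{j-1-k}\ge0 .
\]
We claim that
\begin{equation}\label{green}
\big(2(i-j)+1\big)\tau^n_{ij}+\sum_{l<j}\tau^n_{il}+\sum_{i<l\le n}\tau^n_{lj}=1 .
\end{equation}
Put $\alpha=i-1-k$ and $\beta=j-1-k$. By \eqref{uc}, the coefficient of $u_k/c_{n-1-k}$ on the left-hand side is
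\[
\big(2(\alpha-\beta)+1\big)u_\alpha u_\beta+2\beta\,u_\alpha u_\beta+(c_{n-1-k}-c_\alpha)u_\beta=c_{n-1-k}\,u_\beta .
\]
So the left-hand side equals $\sum_ku_ku_{j-1-k}=1$, as claimed. The identities \eqref{uc} also give
\begin{equation}\label{Ktau}
\hK(r;i,n-i)=\sum_{l<j}\tau^n_{il}+\theta\,\tau^n_{ij},\qquad j=i-d\ge1 .
\end{equation}
Hence $\hK\le1$ by \eqref{green}. The systems \eqref{linear} and \eqref{green} are triangular with respect to $i-j$, so their solutions are unique. In particular $\tau^n_{ij}=\tau^n_{n+1-j,n+1-i}$, and \eqref{sym} is \eqref{green} with $i=j=p$.

Assume now $g_*>0$. For $x\in\R$ put $f=NF_0^N(x)$ and $h=NH_0^N(x)$. Let $\tau_{ij}(x)=\tau^{f-h}_{i-h,j-h}$ if $h<j\le i\le f$, and $\tau_{ij}(x)=0$ otherwise. These numbers solve \eqref{linear} with right-hand side
\[
\mathbf 1_{\{i\le f,\ j>h\}}=\mathbf 1_{\{x_i(0)\le x<y_j(0)\}}.
\]
Integrating in $x$, we obtain $\frac2NT_{ij}=\int_\R\tau_{ij}(x)\,dx$.

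Let $T_i(s)=T_{i,i-d}$ for $s\in[d-\frac12,d+\frac12)$ and $0\le d<i$, and let $T_i(s)=0$ for $s\ge i-\frac12$. This function is non-increasing, so \eqref{xi} reads
\[
x_i(t)-x_i(0)=\frac2N\int_0^\infty t\wedge T_i(s)\,ds=\frac2N\min_{r\ge0}\Big\{rt+\int_r^\infty T_i(s)\,ds\Big\}.
\]
By \eqref{Ktau} this is \eqref{discHL}. The function being minimised is affine between consecutive points of $\mR$ and non-decreasing for $r\ge i-\frac12$, which locates the minimum.

If $g_*=0$, add $k\varepsilon$ to $x_k(0)$ and $y_k(0)$ for every $k$ and let $\varepsilon\to0$. Both sides of \eqref{discHL} depend continuously on the initial positions.
\end{proof}

The integrand in \eqref{discHL} vanishes for $x\ge y_i(0)$. Using the reflection as well, we see that every $x_i(t)$ stays between $x_i(0)$ and $y_i(0)$, and has a limit $x_i(\infty)$.

\section{Comparison with the continuum kernel}\label{sec:kernel}

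Let $A$ be a random variable with the arcsine density $1/(\pi\sqrt{s(1-s)})$ on $(0,1)$. For $r\ge0$ let $\phi_r(w)=\sqrt{1-r/w}$ if $w>r$, and $\phi_r(w)=0$ otherwise. For real $p,q$ define
\[
K(r;p,q)=\E\,\phi_r\big((1-A)p-Aq\big)\quad\text{if }q\ge0,\qquad K(r;p,q)=1\quad\text{if }q<0 .
\]
This function is homogeneous of degree zero, non-decreasing in $p$ and non-increasing in $q$. It is continuous on $\{r\ge0,\ p>0,\ q>0\}$. For $q\ge0$ it vanishes if $p\le0$, and otherwise
\[
K(r;p,q)=\int_0^p\frac{\phi_r(p-s)}{\pi\sqrt{s(p+q-s)}}\,ds .
\]

\begin{lem}\label{lem:kernel}
For all integers $p,q$,
\[
\hK(r;p,q)\le K(r;p+1,q-1)\quad\text{if }r\ge0,\qquad
\hK(r;p,q)\ge K(r;p-2,q+2)\quad\text{if }r\in\mR .
\]
\end{lem}

\begin{proof}
\textbf{Step 1: the factor $\psi_r$.} We show that
\begin{equation}\label{psi}
\psi_r(l)\le\phi_r(l+\tfrac12)\quad(r\ge0),\qquad\psi_r(l)\ge\phi_r(l+\tfrac14)\quad(r\in\mR\setminus\{0\}).
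\end{equation}
If $l<d$, then $\psi_r(l)=0$ and $l+\frac14<r$, so both hold. Let $\nu=l-d\ge0$. Then
\[
\psi_r(l)^2=\frac{(\nu+\theta/2)^2}{G(\nu)G(l)},\qquad l+\tfrac12-r=\nu+\theta,
\]
so the upper bound is equivalent to
\[
\frac{(\nu+\theta/2)^2}{(\nu+\theta)\,G(\nu)}\le\frac{G(l)}{l+1/2}.
\]
The left-hand side increases with $\theta$. The right-hand side increases with the integer $l$, because $G(l+1)/G(l)=(l+1)^2/(l+\frac12)^2$. If $d=0$, then $\theta\le\frac12$, and the worst case $\theta=\frac12$ reads $G(\nu)\ge\nu+\frac14$. If $d\ge1$, the worst case $\theta=1$, $l=\nu+1$ reads $G(\nu+1)^2\ge(\nu+1)(\nu+\frac32)$. Both follow from \eqref{watson}.

For the lower bound, $\theta=1$ and $l=\nu+\frac12+r$. Since $G(x)-x$ decreases,
\[
\psi_r(l)^2=\frac{G(l-r)}{G(l)}\ge1-\frac r{G(l)}\ge1-\frac r{l+1/4}.
\]

\textbf{Step 2: the weights $w_k$.} Let $s_{-1}=0$. Since $u_k=c_k-c_{k-1}$,
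\begin{equation}\label{weights}
w_k=\int_{s_{k-1}}^{s_k}\frac{ds}{\pi\sqrt{s\;s_{n-1-k}}}.
\end{equation}
For $s\in(s_{k-1},s_k)$, \eqref{watson} gives
\begin{equation}\label{cells}
k-\tfrac14<s<k+1,\qquad n-\tfrac12-s<s_{n-1-k}<n+1-s .
\end{equation}

\textbf{Step 3: conclusion.} The upper bound is trivial unless $p,q\ge1$. In that case \eqref{psi}--\eqref{cells} and the monotonicity of $\phi_r$ give
\[
\hK(r;p,q)\le\int_0^{s_{p-1}}\frac{\phi_r(p+\frac12-s)}{\pi\sqrt{s(n-\frac12-s)}}\,ds\le K(r;p+\tfrac12,q-1)\le K(r;p+1,q-1).
\]
The lower bound is trivial unless $p\ge3$ and $q\ge0$. For $r\in\mR\setminus\{0\}$, using $s_{p-1}>p-1$,
\[
\hK(r;p,q)\ge\int_0^{s_{p-1}}\frac{\phi_r(p-1-s)}{\pi\sqrt{s(n+1-s)}}\,ds=K(r;p-1,q+2)\ge K(r;p-2,q+2).
\]
For $r=0$ we combine \eqref{sym}, the upper bound, and the fact that $A$ and $1-A$ have the same law:
\[
\hK(0;p,q)\ge1-K(0;q+2,p-2)=K(0;p-2,q+2).\qedhere
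\]
\end{proof}

\begin{lem}\label{lem:riemann}
Let $r_N\in\mR$ and let $p_N$ and $q_N\ge0$ be integers with $(r_N,p_N,q_N)/N\to(r,p,q)$, where $r>0$. If $\chi$ is continuous on $(0,\infty)$, then, with $n=p_N+q_N$ in $w_k$,
\[
\sum_{k=0}^{p_N-1}w_k\,\psi_{r_N}(p_N-1-k)\,\chi\Big(\frac{p_N-k}N\Big)\longrightarrow\E\big[(\phi_r\chi)\big((1-A)p-Aq\big)\big].
\]
\end{lem}

\begin{proof}
Write the sum as an integral by \eqref{weights} and substitute $s=N\xi$. Only terms with $p_N-1-k\ge r_N$ contribute, and for these $s_{n-1-k}\ge r_N$. The integrand is therefore bounded by $C\xi^{-1/2}$ on a bounded interval. By \eqref{psi} and \eqref{cells} it converges a.e.\ to $(\phi_r\chi)(p-\xi)/(\pi\sqrt{\xi(p+q-\xi)})$, understood as zero for $\xi\ge p-r$.
\end{proof}

\section{The many-particle limit}\label{sec:limit}

\subsection{The uniform error estimate}
Let $\gamma_0=(\rho_0,\eta_0)\in\mP(\R)^2$ be arbitrary. Call $a\in(0,1)$ \emph{regular} if $X_0$ and $Y_0$ are continuous at $a$. This excludes only countably many points. For regular $a$ with $X_0(a)\le Y_0(a)$ define
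\begin{equation}\label{HL}
\begin{gathered}
X(t,a)=\min_{r\ge0}\{P(a,r)+2rt\},\\
P(a,r)=X_0(a)+\int_{X_0(a)}^\infty K\big(r;\,a-H_0(x),\,F_0(x)-a\big)\,dx .
\end{gathered}
\end{equation}
The integrand vanishes for $x\ge Y_0(a)$. The function $P(a,\cdot)$ is continuous and equals $X_0(a)$ for $r\ge1$. Every minimiser satisfies $2rt\le Y_0(a)-X_0(a)$. Hence $X(\cdot,a)$ is continuous on $[0,\infty]$, with $X(0,a)=X_0(a)$ and $X(\infty,a)=P(a,0)$.

If $X_0(a)>Y_0(a)$, we define $X(t,a)$ by the reflection $x\mapsto-x$, $a\mapsto1-a$. In both cases $X(t,a)$ lies between $X_0(a)$ and $Y_0(a)$. We define $Y(t,a)$ by exchanging the species.

\begin{prop}\label{prop:sandwich}
Consider any ordered initial configuration, and let $\delta_N=d_K(\gamma_0^N,\gamma_0)$. For all regular $a$, all $i$ and all $t\in[0,\infty]$,
\[
a>\frac{i+1}N+\delta_N\ \Longrightarrow\ x_i(t)\le X(t,a),\qquad
a<\frac{i-2}N-\delta_N\ \Longrightarrow\ X(t,a)\le x_i(t).
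\]
The same holds for $y_i$ and $Y$.
\end{prop}

\begin{proof}
It suffices to consider $t<\infty$. The first hypothesis implies $x_i(0)\le X_0(a)$ and $y_i(0)\le Y_0(a)$, and the second implies the opposite inequalities. Suppose that $y_i(0)-x_i(0)$ and $Y_0(a)-X_0(a)$ have opposite signs or that one of them is zero. Then the interval between $x_i(0)$ and $y_i(0)$ lies entirely on the required side of the interval between $X_0(a)$ and $Y_0(a)$, and we are done. The reflection exchanges the two implications, so we may now assume that both differences are positive.

Fix $c<\min\{x_i(0),X_0(a)\}$ and put $p(x)=i-NH_0^N(x)$, $q(x)=NF_0^N(x)-i$. Both kernels equal $1$ when their last argument is negative, and $K$ is homogeneous. Hence
\begin{equation}\label{fromc}
\begin{aligned}
P_i(Nr)&=c+\int_c^\infty\hK(Nr;p,q)\,dx,\\
P(a,r)&=c+\int_c^\infty K\big(Nr;\,N(a-H_0),\,N(F_0-a)\big)\,dx .
\end{aligned}
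\end{equation}
Under the first hypothesis, $N(a-H_0)\ge p+1$ and $N(F_0-a)\le q-1$. Lemma \ref{lem:kernel} then gives $P_i(Nr)\le P(a,r)$ for all $r\ge0$. Under the second, $N(a-H_0)\le p-2$ and $N(F_0-a)\ge q+2$, so $P_i(Nr)\ge P(a,r)$ whenever $Nr\in\mR$. We conclude by comparing \eqref{discHL} with \eqref{HL}, recalling that the discrete minimum is attained in $\mR$.
\end{proof}

We shall use in particular the atomisation
\begin{equation}\label{atom}
x_i(0)=X_0(z_i),\qquad y_i(0)=Y_0(z_i),\qquad z_i=\frac{i-\lambda}N,
\end{equation}
with $\lambda\in(0,1)$ fixed. For bounded supports we also allow $\lambda=0$, with $X_0(1)=X_0(1-)$ and $Y_0(1)=Y_0(1-)$. This is the choice made in \cite{DES}. In all cases $\delta_N\le1/N$.

For regular $a<a'$, Proposition \ref{prop:sandwich} with \eqref{atom} and large $N$ provides an index $i$ such that $X(t,a)\le x_i(t)\le X(t,a')$. Thus $X(t,\cdot)$ and $Y(t,\cdot)$ are non-decreasing. They are, a.e., the quantile functions of a pair $\gamma(t)=(\rho(t),\eta(t))$, which is narrowly continuous in $t\in[0,\infty]$.

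\begin{thm}\label{thm:rate}
For every $\gamma_0\in\mP(\R)^2$, every $N\ge1$ and every ordered initial configuration,
\begin{equation}\label{main}
\sup_{t\in[0,\infty]}d_K\big(\gamma^N(t),\gamma(t)\big)\le d_K(\gamma_0^N,\gamma_0)+\frac2N .
\end{equation}
If $\gamma_0\in\mP_2(\R)^2$, then $\gamma$ is the gradient flow solution of \eqref{pde}. The map $\gamma_0\mapsto\gamma(t)$ is $1$-Lipschitz for $d_K$, and is the unique $d_K$-continuous extension of the gradient flow to $\mP(\R)^2$.
\end{thm}

\begin{proof}
Let $F^N(t,x)=k/N$. If $k<N$, then $x<x_{k+1}(t)\le X(t,a)$ for all regular $a>(k+2)/N+\delta_N$. If $k\ge1$, then $X(t,a)\le x_k(t)\le x$ for all regular $a<(k-2)/N-\delta_N$. Since $F(t,x)$ is the measure of $\{a:X(t,a)\le x\}$, we obtain $|F(t,x)-k/N|\le\delta_N+2/N$. The second species is treated in the same way, and \eqref{main} follows.

For $\gamma_0\in\mP_2(\R)^2$, take as initial positions the averages of $X_0$ and $Y_0$ over the intervals $(\frac{i-1}N,\frac iN)$. Then $\delta_N\le1/N$ and $\mW_2(\gamma_0^N,\gamma_0)\to0$. So $\gamma^N(t)$ converges to $\gamma(t)$ by \eqref{main}, and to the gradient flow solution by Proposition \ref{prop:convex}.

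Finally, given $\gamma_0$ and $\bar\gamma_0$, apply \eqref{main} to both of them with the atomisation of $\gamma_0$. This gives $d_K(\gamma(t),\bar\gamma(t))\le d_K(\gamma_0,\bar\gamma_0)+6/N$ for all $N$. Uniqueness of the extension holds because empirical measures are dense for $d_K$.
\end{proof}

With \eqref{atom}, the error in \eqref{main} is at most $3/N$. The order is optimal at every time at which $\rho(t)$ has no atoms, since $F^N(t)$ has jumps of size at least $1/N$ and the error is then at least $1/(2N)$.

\begin{cor}
The following statements hold, with their analogues for $\eta$, for $1\le p<\infty$.
\begin{enumerate}
\item If $\rho_0,\eta_0$ and the initial particles lie in an interval of length $L$, then
\[
\sup_tW_p(\rho^N(t),\rho(t))\le L\,(\delta_N+2/N)^{1/p}.
\]
\item If $\rho_0,\eta_0$ have finite $p$-th moments and $\gamma_0^N\to\gamma_0$ in both $d_K$ and $W_p$, then
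\[
\sup_tW_p(\rho^N(t),\rho(t))\to0.
\]
\item If the initial positions are ordered independent samples from $\rho_0$ and $\eta_0$, then, for $\varepsilon>0$,
\[
\mathbb P\Big(\sup_td_K(\gamma^N(t),\gamma(t))>\varepsilon+2/N\Big)\le4e^{-2N\varepsilon^2}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
Both for the particles and for the limit, $X(t,a)$ lies between $X_0(a)$ and $Y_0(a)$. In case (1), all measures therefore stay in the interval, and $W_p^p\le L^{p-1}\|F^N-F\|_{L^1}\le L^p\|F^N-F\|_\infty$. In case (2), the $p$-th moments are integrable uniformly in $N$ and $t$. If $t_N\to t$ in $[0,\infty]$, both $\rho^N(t_N)$ and $\rho(t_N)$ converge to $\rho(t)$ narrowly, hence in $W_p$. Statement (3) follows from \eqref{main} and the inequality $\mathbb P(\|F_0^N-F_0\|_\infty>\varepsilon)\le2e^{-2N\varepsilon^2}$ of \cite{Mas}.
\end{proof}

\subsection{Strong convergence of the densities}
In this subsection the initial positions are given by \eqref{atom}, and
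\[
\tilde\rho^N(t)=\sum_{i:\,g_i(t)>0}\frac1{g_i(t)}\mathbf 1_{[x_i(t),x_{i+1}(t))},\qquad
\tilde\eta^N(t)=\sum_{i:\,h_i(t)>0}\frac1{h_i(t)}\mathbf 1_{[y_i(t),y_{i+1}(t))}.
\]
This is the reconstruction of \cite{DES} without its first cell, which has mass $1/N$ and whose left endpoint is not a particle of the system.

For $x\in\R$ let $S_x=AF_0(x)+(1-A)H_0(x)$. The integrand in \eqref{HL} is then $\E\,\phi_r(a-S_x)$. If $a$ is regular and $x$ belongs to $I_a:=(X_0(a),Y_0(a))$, then $H_0(x)<a<F_0(x)$. In that case $S_x$ has a density $\alpha_x$, which is positive and continuous at $a$.

The main step is the convergence of individual gaps.

\begin{prop}\label{prop:gaps}
Let $t\in[0,\infty)$, and define $i=i_N(a)$ by $z_i\le a<z_{i+1}$. For a.e.\ $a\in(0,1)$,
\[
g_i(t)\to\partial_aX(t,a),\qquad h_i(t)\to\partial_aY(t,a).
\]
\end{prop}

\begin{proof}
We treat $g_i$. Almost every $a$ has the following properties:
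\begin{itemize}
\item $X_0$, $Y_0$ and $X(t,\cdot)$ are differentiable at $a$;
\item if $X_0(a)=Y_0(a)$, then $X_0'(a)=Y_0'(a)$;
\item if $X_0'(a)>0$, then $X_0(a)$ is not an atom of $\rho_0$ or $\eta_0$.
\end{itemize}
Fix such an $a$. As $z_i\le a<z_{i+1}$, we have $g_i(0)\to X_0'(a)$, so we may assume $t>0$.

Suppose that $X_0(a)=Y_0(a)$. Since $x_k(t)$ lies between $X_0(z_k)$ and $Y_0(z_k)$,
\[
x_k(t)=X_0(a)+X_0'(a)(z_k-a)+o(1/N)\qquad(k=i,i+1).
\]
For the same reason $\partial_aX(t,a)=X_0'(a)$, and the claim follows.

It remains to treat $X_0(a)<Y_0(a)$. The case $X_0(a)>Y_0(a)$ follows by reflection, because the argument below uses \eqref{atom} only through $\delta_N\to0$ and $g_i(0)\to X_0'(a)$.

\textbf{Step 1: every minimiser in \eqref{HL} is positive.} For $w>r$ we have $1-\phi_r(w)\ge r/(2w)$. Hence
\[
\frac{P(a,0)-P(a,r)}r\ge\int_{I_a}\int_r^\infty\frac{\alpha_x(a-w)}{2w}\,dw\,dx\longrightarrow\infty\qquad\text{as }r\to0,
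\]
and $r=0$ is not a minimiser.

\textbf{Step 2: the derivative of $X$.} Let $r$ be any minimiser and $b=a-r$. For regular $a'$ near $a$,
\[
X(t,a')\le2(a'-b)t+X_0(a')+\int_{X_0(a')}^{Y_0(a)}\E\sqrt{\frac{(b-S_x)_+}{a'-S_x}}\;dx,
\]
with equality at $a'=a$. Here the root is zero when $S_x\ge b$, which is the case for $x\ge Y_0(a)$. The integrand is smooth in $a'$ near $a$, uniformly in $x$. It is continuous in $x$ at $X_0(a)$ if $X_0'(a)>0$. Both sides are thus differentiable at $a$, with the same derivative:
\begin{equation}\label{Lambda}
\partial_aX(t,a)=\Lambda(r):=2t+X_0'(a)\big(1-\E\,\phi_r(a-S_{X_0(a)})\big)-\int_{I_a}\E\,\frac{\phi_r(a-S_x)}{2(a-S_x)}\,dx .
\end{equation}

\textbf{Step 3: the discrete derivative.} Let $r_N\in\mR$ with $r_N/N\to r>0$. We claim that
\begin{equation}\label{claim}
D_N(r_N):=2t+N\big(P_{i+1}(r_N+1)-P_i(r_N)\big)\to\Lambda(r).
\end{equation}
Passing from $(i,r_N)$ to $(i+1,r_N+1)$ replaces $(p,q,d)$ by $(p+1,q-1,d+1)$ in \eqref{Khat} and leaves $w_k$ unchanged. Moreover, $\psi_{r_N+1}(l+1)=\psi_{r_N}(l)\big(1-\frac1{2(l+1)}\big)$. With $p=i-NH_0^N(x)$ and $q=NF_0^N(x)-i$, we get for large $N$
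\begin{align*}
D_N(r_N)=2t&+N\int_{x_i(0)}^{x_{i+1}(0)}\big(1-\hK(r_N;p,q)\big)\,dx\\
&-\int_{x_{i+1}(0)}^{y_i(0)}\sum_{k=0}^{p-1}w_k\,\psi_{r_N}(p-1-k)\,\frac N{2(p-k)}\,dx .
\end{align*}
The last integrand is at most $N/(2r_N)$. By Lemma \ref{lem:riemann} with $\chi(w)=1/(2w)$ and dominated convergence, the last integral tends to the integral in \eqref{Lambda}.

The middle term lies in $[0,g_i(0)]$, so it tends to zero if $X_0'(a)=0$. If $X_0'(a)>0$, then $F_0$ and $H_0$ are continuous at $X_0(a)$. By Lemma \ref{lem:riemann} with $\chi=1$, the kernel $\hK(r_N;p,q)$ then tends to $\E\,\phi_r(a-S_{X_0(a)})$ uniformly on the interval of integration. This proves \eqref{claim}.

\textbf{Step 4: conclusion.} Let $r_N,r_N'\in\mR\cap[0,N]$ be minimisers in \eqref{discHL} for $x_i(t)$ and $x_{i+1}(t)$. Pass to a subsequence along which $r_N/N\to r$ and $r_N'/N\to r'$. By Lemma \ref{lem:kernel} and dominated convergence, $P_i(r_N)\to P(a,r)$. By Proposition \ref{prop:sandwich}, $x_i(t)\to X(t,a)$. So $r$ is a minimiser in \eqref{HL}, and so is $r'$. Both are positive by Step 1. For large $N$, \eqref{discHL} gives
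\[
D_N(r_N'-1)\le g_i(t)\le D_N(r_N).
\]
By \eqref{claim} and \eqref{Lambda}, both bounds tend to $\partial_aX(t,a)$. Since every subsequence has a further subsequence of this kind, the whole sequence converges.
\end{proof}

For large times a one-sided statement is enough.

\begin{prop}\label{prop:long}
For a.e.\ $a$, $\liminf\partial_aX(T,a)\ge\partial_aX(\infty,a)$ as $T\to\infty$ through the integers. The same holds for $Y$.
\end{prop}

\begin{proof}
Almost everywhere on $\{X_0=Y_0\}$, all these derivatives equal $X_0'$. By reflection it suffices to consider regular $a$ with $X_0(a)<Y_0(a)$. Such points are covered by countably many intervals $(a_1,a_2)$ with $X_0(a_2)<Y_0(a_1)$.

On such an interval, $X(\infty,a)=c+\int_c^\infty\mathbb P(S_x<a)\,dx$ for any $c<X_0(a_1)$. Every $x$ satisfies $H_0(x)<a_1$ or $F_0(x)\ge a_2$, so the law of $S_x$ has no atom in $(a_1,a_2)$. Tonelli's theorem gives
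\[
\partial_aX(\infty,a)=\int_{I_a}\alpha_x(a)\,dx\qquad\text{for a.e. }a\in(a_1,a_2).
\]
Let $r=r_T>0$ be a minimiser in \eqref{HL} at $(T,a)$. For regular $a'\in(a_1,a)$, the monotonicity of the integrand in \eqref{fromc} yields
\[
X(T,a)-X(T,a')\ge P(a,r)-P(a',r)\ge\int_{I_a}\E\big[\phi_r(a-S_x)-\phi_r(a'-S_x)\big]\,dx .
\]
Divide by $a-a'$ and let $a'\uparrow a$. By Fatou's lemma,
\[
\partial_aX(T,a)\ge\int_{I_a}\int_r^\infty\phi_r'(w)\,\alpha_x(a-w)\,dw\,dx .
\]
As $T\to\infty$ we have $r_T\to0$, and the probability measures $\phi_r'(w)\,dw$ concentrate at $w=0$. Since $\alpha_x$ is continuous at $a$, a second use of Fatou's lemma completes the proof.
\end{proof}

\begin{thm}\label{thm:strong}
Let $\gamma_0\in\mP(\R)^2$ be atomised by \eqref{atom}.
\begin{enumerate}
\item If $\rho(t_0)$ and $\eta(t_0)$ are absolutely continuous for some $t_0\ge0$, then they remain so on $[t_0,\infty]$, and
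\[
\lim_{N\to\infty}\ \sup_{t\in[t_0,\infty]}\big(\|\tilde\rho^N(t)-\rho(t)\|_{L^1}+\|\tilde\eta^N(t)-\eta(t)\|_{L^1}\big)=0 .
\]
\item If $\rho_0,\eta_0\in L^m(\R)$ with $1\le m<\infty$, the same holds with $t_0=0$ and $L^m$ in place of $L^1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mE_\Phi(t)=\int_0^1\big(\Phi(\partial_aX)+\Phi(\partial_aY)\big)\,da$. By Proposition \ref{prop:gaps}, $\mE_\Phi^N(t)\to\mE_\Phi(t)$ for every $t<\infty$ and every bounded continuous $\Phi$.

\textbf{Step 1: absolute continuity.} Take $\Phi(g)=(1-Mg)_+$ with $M>0$. By \eqref{cov}, $\mE_\Phi$ is the sum over the two species of
\[
\int(f-M)_+\,dx+\mu^s(\R)=\sup_{\zeta\in C_c(\R;[0,1])}\Big\{\int\zeta\,d\mu-M\int\zeta\,dx\Big\},
\]
which is narrowly lower semi-continuous in $\mu=f\,dx+\mu^s$. By Lemma \ref{lem:gaps}, $\mE_\Phi$ is non-increasing on $[0,\infty)$, and hence on $[0,\infty]$. Letting $M\to\infty$, we see that the total singular mass is non-increasing.

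\textbf{Step 2: a concave functional.} Let $B(v)=v/(1+v)$. Since $vB(1/v)=B(v)$,
\[
\mE_B^N=\int\big(B(\tilde\rho^N)+B(\tilde\eta^N)\big)\,dx,\qquad\mE_B=\int\big(B(\rho)+B(\eta)\big)\,dx\quad\text{on }[t_0,\infty].
\]
Lemma \ref{lem:gaps} gives $0\le\frac d{dt}\mE_B^N\le4$. Let $t_N\to t$ in $[t_0,\infty]$. We claim that
\begin{equation}\label{liminf}
\liminf_{N\to\infty}\mE_B^N(t_N)\ge\mE_B(t).
\end{equation}
For $t<\infty$ this follows from the Lipschitz bound. For $t=\infty$, monotonicity shows that the left-hand side is at least $\mE_B(T)$ for every integer $T$. We then let $T\to\infty$, using Proposition \ref{prop:long} and Fatou's lemma.

\textbf{Step 3: convergence in $L^1$.} We use strict concavity, in the spirit of \cite{Vis}. Write $f_N^1=\tilde\rho^N(t_N)$, $f_N^2=\tilde\eta^N(t_N)$, $f^1=\rho(t)$ and $f^2=\eta(t)$. Add to $f_N^1$ a Dirac mass $1/N$ at $x_N$ and at each $x_i$ with $g_i=0$. The result is a probability measure whose distribution function is within $1/N$ of $F^N(t_N)$. By Theorem \ref{thm:rate} it converges narrowly to $f^1$. The same applies to $f_N^2$. Hence $\limsup\int\zeta f_N^k\le\int\zeta f^k$ for all bounded continuous $\zeta\ge0$ and $k=1,2$.

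Let $\omega_1,\omega_2\in C_c(\R;[0,1])$. The identity
\[
(1+v)\big(\omega-B(v)\big)^2=(1-\omega)^2v+\omega^2-B(v)
\]
and \eqref{liminf} imply
\[
\limsup_{N\to\infty}\sum_{k=1}^2\int(1+f_N^k)\big(\omega_k-B(f_N^k)\big)^2dx\le\sum_{k=1}^2\int(1+f^k)\big(\omega_k-B(f^k)\big)^2dx .
\]
The right-hand side can be made arbitrarily small by the choice of $\omega_k$. Therefore $B(f_N^k)\to B(f^k)$ in $L^2$, and $f_N^k\to f^k$ locally in measure. As $\int f_N^k\le1=\int f^k$, Scheff\'e's lemma gives convergence in $L^1$.

This holds along every subsequence and for every choice of $t_N\to t$ in the compact set $[t_0,\infty]$. So the limit curve is continuous in $L^1$ and the convergence is uniform, which proves (1).

\textbf{Step 4: convergence in $L^m$.} Now $g_*>0$, and $\Phi(g)=g\,(1/g-M)_+^m$ is convex and non-increasing on $(0,\infty)$. On each initial cell, $\tilde\rho^N(0)$ is the average of $\rho_0$, and likewise for $\eta_0$. Lemma \ref{lem:gaps} and Jensen's inequality give
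\[
\int\big((\tilde\rho^N(t)-M)_+^m+(\tilde\eta^N(t)-M)_+^m\big)\,dx\le\varepsilon_M:=\int\big((\rho_0-M)_+^m+(\eta_0-M)_+^m\big)\,dx .
\]
By (1) and Fatou's lemma, the same bound holds for $\rho(t),\eta(t)$. Truncating at height $M$, we find
\[
\|\tilde\rho^N(t)-\rho(t)\|_{L^m}\le M^{1-1/m}\|\tilde\rho^N(t)-\rho(t)\|_{L^1}^{1/m}+2\varepsilon_M^{1/m},
\]
and similarly for $\eta$. Let $N\to\infty$ and then $M\to\infty$.
\end{proof}

\begin{rem}[The case $m=\infty$]
For bounded data, Lemma \ref{lem:gaps} bounds the reconstructions uniformly, so they converge weakly-$*$ in $L^\infty$. They need not converge in norm.

Take even densities $\rho_0,\eta_0\in C_c^\infty(\R)$, equal to $1$ and $\frac14$ respectively near the origin. Let $\lambda=0$, let $N$ be even and large, and count indices from $N/2$. Then $x_k(0)=k/N$ and $y_k(0)=4k/N$ for $0\le k\le5$, and $x_0=y_0=0$ at all times. Since $y_1\le4/N<x_5$, \eqref{incl} gives $\dot y_1\ge-7/N$. As long as $x_2<y_1$ we have $\dot x_1=1/N$ and $\dot x_2=3/N$, and this lasts at least until $t=\frac15$. So, for $0<t<\frac15$,
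\[
\tilde\rho^N(t)=\frac1{1+t}\ \text{ on }\Big(0,\frac{1+t}N\Big),\qquad
\tilde\rho^N(t)=\frac1{1+2t}\ \text{ on }\Big(\frac{1+t}N,\frac{2+3t}N\Big).
\]
The second interval for $3N$ is contained in the first interval for $N$. Hence $\tilde\rho^N(t)$ is not a Cauchy sequence in $L^\infty$.
\end{rem}

\subsection{Unequal masses}\label{sub:masses}
Consider a sequence of pairs of partitions as in Definition \ref{def:flows}, indexed by $N$, whose largest masses tend to zero. By Proposition \ref{prop:convex}, the particle flows converge on bounded time intervals whenever their initial data converge in $\mW_2$. The points common to the two partitions form a third partition. Let $\ell_N$ be the length of its longest interval.

\begin{thm}\label{thm:masses}
The following are equivalent.
\begin{enumerate}
\item For every $\gamma_0\in\mP_2(\R)^2$ and all initial configurations with $\mW_2(\gamma_0^N,\gamma_0)\to0$, one has $\sup_{t\ge0}\mW_2(\gamma^N(t),\gamma(t))\to0$.
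\item $\ell_N\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). By dominated convergence, $Z(t)\to Z_\infty$ in $L^2$. Since $\mF(Z(t))\to0$, the two components of $Z_\infty$ agree. Let $\bar Z^N$ be the average of $Z_\infty$ over the intervals of the common partition. It is a particle configuration of zero energy, hence stationary, and $\bar Z^N\to Z_\infty$. By contraction, $\|Z^N(t)-\bar Z^N\|\le\|Z^N(T)-\bar Z^N\|$ for $t\ge T$. With Proposition \ref{prop:convex} this gives
\[
\limsup_{N\to\infty}\ \sup_{t\ge0}\|Z^N(t)-Z(t)\|\le2\sup_{t\ge T}\|Z(t)-Z_\infty\|,
\]
and we let $T\to\infty$.

Conversely, take $\rho_0=\eta_0=\mathbf 1_{[0,1]}$, which is stationary. Each particle trajectory is bounded, by contraction, and its energy tends to zero. It therefore has a limit point with $X^N=Y^N$, and such a function is constant on the intervals of the common partition. Its squared $L^2$ distance from $X(a)=a$ is at least $\ell_N^3/12$. So (1) implies (2).
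\end{proof}

In particular, if the species are split into $N$ and $M$ equal masses respectively, convergence is uniform in time for all data if and only if $\gcd(N,M)\to\infty$.

\begin{rem}
The particle flow and the limit are those of \cite{DES}, so Theorems \ref{thm:rate} and \ref{thm:strong} strengthen both assertions of \cite[Theorem 5.1]{DES}. We do not claim that the constant $2$ in \eqref{main} is the best possible. Theorem \ref{thm:strong} assumes no regularity and gives no rate. We leave open the optimal $L^1$ rate for data of bounded variation.
\end{rem}

\end{document}
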